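\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title{On smooth varieties with few apparent multiple points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for $k\geq 5$, no smooth complex projective variety of codimension $c\geq 2$ has exactly one apparent $k$--tuple point. We also prove that the number of apparent $k$--tuple points, if it is not zero, is at least $k!^{\,c-1}$ up to a factor exponential in $ck$.
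\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $X\subset \Pp^N$ be a smooth, irreducible, complex projective variety of dimension $n\geq 1$ and codimension $c\geq 2$. One says that $X$ has \emph{one apparent $k$--tuple point} if exactly one $k$--secant line to $X$ passes through a general point of $\Pp^N$. For $k=2$ these varieties have been studied since Severi \cite{Se}, and they exist in every dimension (see \cite{CMR}). For $k=3$ there are the Bordiga surface and the projected Severi varieties. For $k=4$ there are the Palatini scroll and the $K3$ scroll of degree $9$ in $\Pp^5$, and Peskine's sixfold in $\Pp^9$ (see \cite{DP}, \cite{IM}, \cite{Pe}). The question is whether the series goes on. We show that it does not:

\begin{theorem}\label{thm:main}
If $k\geq 5$, there is no smooth, irreducible, projective variety of codimension at least $2$ with one apparent $k$--tuple point.
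\end{theorem}

In codimension two this is part of De Poi's classification \cite{DP}, which rests on a bound for the degree and on the complete intersection criterion of Holme and Schneider \cite{HS}. In arbitrary codimension, Peskine \cite{Pe} considered the case in which the $k$--secant lines form a Cohen--Macaulay congruence whose fundamental scheme is $X$ itself. He conjectured a complete list, in which $k\leq 4$. His hypothesis is restrictive: it already fails for the Bordiga surface and for the $K3$ scroll. For $c\geq 3$, Theorem \ref{thm:main} is predicted by Hartshorne's conjecture on complete intersections \cite{Ha}, but to our knowledge it had not been proved. Our proof uses no conjecture and makes no assumption on the congruence.

Let $X_k\subset \Pp^{N-1}$ be the locus of $k$--tuple points of the projection of $X$ from a general point, and let $\delta_k$ be its degree. We will deduce Theorem \ref{thm:main} from a statement in which $X_k$ may have any dimension:

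\begin{theorem}\label{thm:main2}
If $n>3(c-1)$, then $\delta_k\neq 1$ for all $k\geq 2$, i.e., $X_k$ is never a non--empty linear space.
\end{theorem}

The inequality on $n$ is sharp. One has $n=3(c-1)$ for the Palatini scroll and for Peskine's sixfold, which have $\delta_4=1$, and for the Grassmannian $\mathbb G(1,4)\subset \Pp^9$, which has $\delta_2=1$.

A smooth complete intersection of $c$ hypersurfaces of degree $k$ has $\delta_k=k!^{\,c-1}$, provided $N-1\geq k(c-1)$. Our last result says that no smooth variety does much better, unless $X_k$ is empty:

\begin{theorem}\label{thm:main3}
Suppose that $X_k$ is not empty.
\begin{itemize}
\item[(i)] If $k\geq 25$, then $\delta_k\geq k!^{\,c-1}/5^{ck}$.
\item[(ii)] If $n\geq (2k+1)c-1$, then $\delta_k$ is divisible by $k!^{\,c-1}$.
\end{itemize}
\end{theorem}

The proofs start from a product formula for $\delta_k$, due to Ran \cite{Ra} in codimension two. The new point in Theorem \ref{thm:main2} is that $\delta_k=1$ forces $X_{k-1}$ to break up into $k$ linear spaces. The normal bundle of one of them imposes a symmetry on the Chern polynomial of $X$, and this symmetry is incompatible with the product formula.

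In \S \ref{S:loci} we fix the notation and state the two theorems we rely on, due to Gruson--Peskine and to Barth--Larsen. In \S \ref{S:degrees} we prove the product formula. In \S \ref{S:linear} we study the case $\delta_k=1$, and in \S \ref{S:div} we establish the divisibility needed for Theorem \ref{thm:main3}. The three theorems are proved in \S \ref{S:Main}. In \S \ref{S:appl} we apply them to a finiteness question and to rational maps with linear syzygies.

\section{Multiple loci and Chern classes}\label{S:loci}

Throughout, $X\subset \Pp^N$ is as in the introduction, $d$ is its degree, $\N$ is its normal bundle, and
$$e=c-1,\qquad m_l=N-1-le.$$

\subsection{Aligned subschemes}\label{SS:aligned}
Let $p\in \Pp^N$ be a general point. Let $P\cong \Pp^{N-1}$ be the space of lines through $p$, with hyperplane class $h$. The projection identifies $T=\Pp^N\setminus\{p\}$ with the total space of $\Oc_P(1)$. In particular the hyperplane class $H$ of $\Pp^N$ restricts to $h$ on $T$.

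Let $T^l$ be the $l$--fold fibre product of $T$ over $P$, with projections $z_1,\ldots,z_l$ to $T$. Let $S_l$ be the total space of $\Oc_P(1)\oplus\cdots\oplus\Oc_P(l)$. It parametrizes monic polynomials of degree $l$ on the fibres of $T$, i.e., effective divisors of degree $l$ on them. The map $T^l\to S_l$ sending a point to the divisor $z_1+\cdots+z_l$ is finite and flat of degree $l!$.

\begin{definition}\label{def:loci}
We denote by $V_l\subset S_l$ the closed subscheme of divisors contained in $X$, and by $W_l\subset T^l$ its inverse image. The \emph{$l$--tuple locus} $X_l\subset P$ is the image of $V_l$, with its reduced structure. Its degree is $\delta_l$, with $\delta_l=0$ if $X_l=\emptyset$.
\end{definition}

The schemes $V_l$ and $W_l$ are finite over $P$. One has $V_1=W_1=X$, and we set $W_0=P$. We will use the following cases of the Aligned Hilbert Scheme Theorem of Gruson and Peskine and of its ordered version (see \cite[\S 1]{GP}):

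\begin{theorem}\label{thm:GP}
The schemes $V_l$ and $W_l$ are either empty or smooth of pure dimension $m_l$. For $i\neq j$, the locus $z_i=z_j$ in $W_l$ is either empty or of dimension $m_l-1$.
\end{theorem}

Since $m_{l+1}<m_l$, the general point of each component of $X_l$ is therefore a line meeting $X$ in a reduced scheme of length exactly $l$. Hence $V_l\to X_l$ is the normalization, and
\begin{equation}\label{eq:degW}
h^{m_l}\cdot W_l=l!\,\delta_l .
\end{equation}
In particular $\delta_1=d$. Moreover
\begin{equation}\label{eq:range}
X_k\neq\emptyset\quad\Longrightarrow\quad n\geq (k-1)e,
\end{equation}
and a non--empty $X_k$ is finite exactly when $n=(k-1)e$. In that case $\delta_k$ is the \emph{number of apparent $k$--tuple points} of $X$.

\subsection{The Chern polynomial}\label{SS:chern}
We recall the Barth--Larsen theorem (see \cite{Ba}, \cite{La} and \cite[\S 9]{FL}):

\begin{theorem}\label{thm:BL}
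One has $\pi_i(\Pp^N,X)=0$ for $i\leq n-c+1$. In particular, the restriction $H^i(\Pp^N,\Z)\to H^i(X,\Z)$ is an isomorphism for $i\leq n-c$.
\end{theorem}

\emph{From now until the end of \S \ref{S:div} we assume $n>3e$.} Then $2e\leq n-c$, so there are integers $\gamma_i$ with $c_i(\N)=\gamma_ih^i$ for $0\leq i\leq e$. By the self--intersection formula the same holds for $i=c$, with $\gamma_c=d$. We set
\begin{equation}\label{eq:chi}
\chi(t)=\sum_{i=0}^c\gamma_i(-t)^{c-i}=\prod_{i=1}^c(d_i-t)\in\Z[t],
\end{equation}
where $d_1,\ldots,d_c$ are complex numbers. Thus $\chi(0)=d$ and
$$\ch(\N)=\sum_{i=1}^c\exp(d_ih).$$

\section{Degrees of the multiple loci}\label{S:degrees}

The next proposition is proved by adding one point at a time, as in Kleiman's iterative approach to multiple point formulas \cite{Kl}. For $c=2$, part (i) is in \cite{Ra}.

\begin{proposition}\label{prop:degree}
Let $l\geq 1$ be such that $m_l\geq 0$. Then:
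\begin{itemize}
\item[(i)] $l!\,\delta_l=\chi(0)\chi(1)\cdots\chi(l-1)$;
\item[(ii)] the normal bundle of $W_l$ in $T^l$ has Chern character
$$\Big(\sum_{j=0}^{l-1}\exp(-jh)\Big)\Big(\sum_{i=1}^c\exp(d_ih)\Big).$$
\end{itemize}
In particular, if $X_l\neq\emptyset$, then $\chi(0),\ldots,\chi(l-1)$ are positive integers.
\end{proposition}

\begin{proof}
We pass from $l\geq 0$ to $l+1$, assuming $m_{l+1}\geq 0$. If $W_l$ is empty, so is $W_{l+1}$, and the step is trivial. Otherwise, let $B\to P$ be the blow--up of $\Pp^N$ at $p$, which is a $\Pp^1$--bundle. Set $Y=W_l\times_PB$, and let $g:Y\to \Pp^N$ be the natural map. The variety $Y$ is smooth of pure dimension $m_l+1$.

Let $z$ be a linear form not vanishing at $p$, and let $w$ be an equation of the exceptional divisor of $B$. Then $z/w$ is a fibre coordinate on $T$, and the section of $Y\to W_l$ given by $z_i$ has equation $z=z_iw$. So each of these $l$ sections has class $H$, and their sum $D$ has class $lH$. Since $H$ is also the class of the section $z=0$, on which it restricts to $h$, we have
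\begin{equation}\label{eq:top}
H^{m_l+1}\cdot Y=h^{m_l}\cdot W_l .
\end{equation}

By the definition of $W_l$, the divisor $D$ is a subscheme of $g^{-1}(X)$. Hence $\I_X\cdot\Oc_Y=\I_D\cdot\I_R$ for a closed subscheme $R\subset Y$. The ideal of $R$ is obtained by dividing the local equations of $X$ by $\prod_{i\leq l}(z/w-z_i)$. The quotients vanish at a further point $z_{l+1}$ exactly when the divisor $z_1+\cdots+z_{l+1}$ is contained in $X$. Thus $R=W_{l+1}$ as schemes. By Theorem \ref{thm:GP}, $R$ is either empty or smooth of codimension $c$ in $Y$.

The residual intersection theorem \cite[Theorem 9.2]{Fu} now gives, in the cohomology of $Y$,
$$dH^c=g^*[X]=\sum_{i=0}^{e}(-1)^{e-i}\gamma_iH^iD^{c-i}+[W_{l+1}].$$
Substituting $D=lH$ we find $[W_{l+1}]=\chi(l)H^c$. Intersecting with $H^{m_{l+1}}$ and using \eqref{eq:top}, we obtain
$$h^{m_{l+1}}\cdot W_{l+1}=\chi(l)\;h^{m_l}\cdot W_l.$$
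Together with \eqref{eq:degW}, this proves (i).

The equality $\I_X\cdot\Oc_Y=\I_D\cdot\I_R$ also gives a surjection
$$z_{l+1}^*\N^\vee\otimes\Oc_R(D)\longrightarrow \I_R/\I_R^2 .$$
Both sides are locally free of rank $c$, so this is an isomorphism. Hence the normal bundle of $W_{l+1}$ in $W_l\times_PT$ is $z_{l+1}^*\N\otimes\Oc(-l)$. The normal bundle of $W_l\times_PT$ in $T^{l+1}$ is the pull--back of that of $W_l$ in $T^l$. This proves (ii).

Finally, if $X_l\neq\emptyset$, then $\delta_j>0$ for all $j\leq l$, and the last assertion follows from (i).
\end{proof}

\section{Linear multiple loci}\label{S:linear}

In this section we assume that $k\geq 2$ and $\delta_k=1$, and we set $q=k-1$. We work out the consequences of this assumption, first for $X_q$ and then for $\chi$.

\subsection{The locus $X_q$}\label{SS:split}
We need an elementary fact.

\begin{lemma}\label{lem:cone}
Let $Y$ be a reduced projective variety of pure positive dimension, with normalization $f:V\to Y$. Let $y\in Y$ be a point with $s$ preimages. Then $\deg(Y)\geq s$. If equality holds, then $V$ has exactly $s$ connected components. Each of them contains one point over $y$ and is mapped isomorphically onto a linear space.
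\end{lemma}

\begin{proof}
A component of $Y$ not passing through $y$ contributes to the degree and not to $s$. So it suffices to treat the case in which $Y$ is irreducible. Then $Y$ has $s$ analytic branches at $y$, whence $\deg(Y)\geq\operatorname{mult}_y(Y)\geq s$. If equality holds, then $Y$ is a cone with vertex $y$. An irreducible cone has only one branch at its vertex, because its smooth points near the vertex form a connected set. So $\deg(Y)=s=1$, and the assertion follows.
\end{proof}

\begin{proposition}\label{prop:split}
One has $n=qe$ and $\chi(q)=1$. Moreover, $V_q$ has $k$ connected components, each mapped isomorphically onto an $e$--dimensional linear subspace of $P$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:degree} we have $\delta_q\,\chi(q)=k\delta_k=k$, and $\chi(q)$ is a positive integer. Hence $\delta_q\leq k$.

Let $y$ be a general point of the linear space $X_k$. The corresponding line meets $X$ in $k$ distinct points. Omitting one of them at a time, we get $k$ points of $V_q$ over $y$. Since $m_q\geq e\geq 1$, Lemma \ref{lem:cone} applies to $X_q$. It shows that $\delta_q=k$, hence $\chi(q)=1$. It also shows that $V_q$ has $k$ components, each mapped isomorphically onto a linear space and containing exactly one point over $y$.

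It remains to prove that $m_k=0$. Suppose that $m_k\geq 1$, and let $C$ be a connected component of $W_k$. Let $\alpha_1,\alpha_2:C\to V_q$ be the maps which omit $z_1$ and $z_2$ respectively. The difference $z_1-z_2$ is a section of $\Oc_C(h)$, which is ample, so it vanishes somewhere on $C$. At such a point $\alpha_1$ and $\alpha_2$ agree. Hence they map $C$ to the same connected component of $V_q$. On the other hand $C$ surjects onto $X_k$. At a point of $C$ over $y$, the maps $\alpha_1$ and $\alpha_2$ give two distinct points of $V_q$ over $y$, and these lie on different components. This is a contradiction. So $m_k=0$, i.e., $n=qe$, and $m_q=e$.
\end{proof}

The idea of linking components through lines on which two of the points come together is familiar from the study of double loci (see \cite{LR}).

\subsection{A symmetry of the Chern polynomial}\label{SS:symmetry}
Since $\chi(q)=1$, we can write
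\begin{equation}\label{eq:psi}
\chi(t)=1+(q-t)\psi(t),\qquad \psi(t)=\prod_{i=1}^e(x_i-t)\in\Z[t],
\end{equation}
with $x_1,\ldots,x_e$ complex numbers.

\begin{proposition}\label{prop:symmetry}
The set of roots of $\psi$ is invariant under $t\mapsto k-t$.
\end{proposition}

\begin{proof}
Let $A$ be a component of $V_q$. By Proposition \ref{prop:split}, it maps isomorphically onto a linear subspace of $P$ of dimension $e$ and codimension $N-1-e=n$. The relative tangent bundle of $S_q$ over $P$ is $\Oc(1)\oplus\cdots\oplus\Oc(q)$. Therefore the normal bundle of $A$ in $S_q$ has Chern character
$$n\exp(h)+\sum_{j=1}^q\exp(jh).$$

Let $A'\subset W_q$ be the inverse image of $A$. Since $T^q\to S_q$ is flat, the above bundle pulls back to the normal bundle of $A'$ in $T^q$. The classes $1,h,\ldots,h^e$ are linearly independent in $H^*(A',\Q)$. Put $\sigma(h)=\sum_{j=0}^{q-1}\exp(-jh)$. Comparing with Proposition \ref{prop:degree}(ii) and dividing by $\sigma(h)$, we get the following congruence of power series:
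\begin{equation}\label{eq:ch}
\sum_{i=1}^c\exp(d_ih)\equiv \exp(qh)+u(h)\pmod{h^{e+1}},\qquad u(h)=\frac{n\exp(h)}{\sigma(h)}.
\end{equation}

The polynomials $\chi(t)$ and $(q-t)\psi(t)$ differ by a constant. So the collections $d_1,\ldots,d_c$ and $q,x_1,\ldots,x_e$ have the same first $e$ elementary symmetric functions, hence the same first $e$ power sums. Thus \eqref{eq:ch} becomes
$$\sum_{i=1}^e\exp(x_ih)\equiv u(h)\pmod{h^{e+1}}.$$

Now $\sigma(-h)=\exp((q-1)h)\,\sigma(h)$, which gives $u(h)=\exp(kh)\,u(-h)$. Therefore
$$\sum_{i=1}^e\exp(x_ih)\equiv\sum_{i=1}^e\exp((k-x_i)h)\pmod{h^{e+1}}.$$
The numbers $x_1,\ldots,x_e$ and $k-x_1,\ldots,k-x_e$ then have the same first $e$ power sums, so they coincide up to order.
\end{proof}

\begin{remark}\label{rem:ulrich}
The lines parametrized by $A$ sweep out a $\Pp^{e+1}$, which meets $X$ along a hypersurface of degree $q$. Linear spaces of this kind appear in \cite{Pe}, where they come from the smoothness of the fundamental scheme. The series $u(h)\exp(-h)$ is the Chern character one finds for an Ulrich bundle of rank $e$ on such a hypersurface. Proposition \ref{prop:symmetry} is a numerical counterpart of the duality for these bundles (see \cite{ES}). We will not need this interpretation.
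\end{remark}

\subsection{An arithmetical lemma}\label{SS:arith}
The following statement involves no geometry.

\begin{lemma}\label{lem:arith}
Let $k\geq 3$ and $q=k-1$. Let $\psi\in\Z[t]$ be a polynomial whose set of roots is invariant under $t\mapsto k-t$, and put $\chi(t)=1+(q-t)\psi(t)$. Assume that $\chi(0),\ldots,\chi(q)$ are positive and that their product is $k!$. Then $\chi(0)$ is either $1$ or $k$.
\end{lemma}

\begin{proof}
The positivity assumption gives $\psi(j)\geq 0$ for $0\leq j<q$. If $\psi(0)=0$, then $\chi(0)=1$. So assume $\psi(0)>0$.

Let $Z$ be the set of roots of $\psi$ in $\{1,\ldots,q\}$. By symmetry,
$$b:=\prod_{j\in Z}j=\prod_{j\in Z}(k-j).$$
The monic polynomial $\prod_{j\in Z}(t-j)$ divides $\psi$ in $\Z[t]$. Hence $\psi(0)=ab$ for an integer $a\geq 1$, and $\chi(0)=1+qab$.

If $j\in Z$, then $\chi(j)=1$. If $j\in\{1,\ldots,q\}\setminus Z$, write $\chi(j)=(k-j)\theta_j$. If $j=q$ or $\psi(j)=1$, then $\theta_j=1$. In all other cases $\psi(j)\geq 2$ and $q-j\geq 1$, so that
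$$\theta_j\geq\frac{1+2(q-j)}{1+(q-j)}\geq\frac32 .$$
Thus the product $\theta$ of the $\theta_j$ is either $1$ or at least $3/2$.

Our hypothesis reads $k!=(1+qab)\cdot\theta\cdot q!/b$, that is,
$$kb=(1+qab)\,\theta .$$
This implies $\theta<k/q\leq 3/2$, so $\theta=1$. Then $kb=1+qab$, which forces $b=1$ and $\chi(0)=k$.
\end{proof}

\section{Divisibility of the values of the Chern polynomial}\label{S:div}

Here we drop the assumption $\delta_k=1$. The tool is the integrality conditions of Schwarzenberger for vector bundles on projective spaces (see \cite[Appendix One, \S 22]{Hi}). We apply them to powers of binomial coefficients.

\begin{proposition}\label{prop:div}
Let $s$ be a positive integer with $2sc\leq n-c+1$. Then, for every integer $b$, the product $\chi(b)\chi(b+1)\cdots\chi(b+s-1)$ is divisible by $s!^{\,c}$.
\end{proposition}

\begin{proof}
Set $J=sc$. A linear subspace $\Pp^J\subset\Pp^N$ is a CW--complex of dimension $2J\leq n-c+1$. By Theorem \ref{thm:BL}, its inclusion is homotopic to a continuous map $f:\Pp^J\to X$. The topological vector bundle $f^*\N$ has Chern character $\sum_i\exp(d_ih)$.

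The topological $K$--group of $\Pp^J$ is generated by $\Oc,\Oc(1),\ldots,\Oc(J)$. Hence there are integers $a_0,\ldots,a_J$ such that
$$\sum_{i=1}^c\exp(d_ih)\equiv\sum_{j=0}^Ja_j\exp(jh)\pmod{h^{J+1}}.$$
Equivalently,
\begin{equation}\label{eq:schw}
\sum_{i=1}^cG(d_i)=\sum_{j=0}^Ja_jG(j)\qquad\text{for every polynomial $G$ of degree at most $J$.}
\end{equation}

Let $F(t)=\binom{t-b}{s}$. It has degree $s$ and takes integer values on $\Z$. We can apply \eqref{eq:schw} to $G=F,F^2,\ldots,F^c$. Comparing logarithms, we find
$$\prod_{i=1}^c\big(1+F(d_i)\,\tau\big)\equiv\prod_{j=0}^J\big(1+F(j)\,\tau\big)^{a_j}\pmod{\tau^{c+1}}.$$
The right hand side belongs to $\Z[[\tau]]$. The coefficient of $\tau^c$ on the left is
$$\prod_{i=1}^cF(d_i)=\frac{\chi(b)\chi(b+1)\cdots\chi(b+s-1)}{s!^{\,c}},$$
which is therefore an integer.
\end{proof}

\section{The proofs of the main theorems}\label{S:Main}

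\begin{proof}[Proof of Theorem \ref{thm:main2}]
Suppose that $n>3e$ and $\delta_k=1$ for some $k\geq 2$. By Proposition \ref{prop:split} we have $n=qe$, so $k\geq 5$, and $\chi$ has the form \eqref{eq:psi}. By Proposition \ref{prop:degree}, the integers $\chi(0),\ldots,\chi(q)$ are positive and their product is $k!$. In view of Proposition \ref{prop:symmetry}, Lemma \ref{lem:arith} applies and gives $d=\chi(0)\leq k$.

On the other hand, $X\to X_1$ is the normalization, and it has $k$ points over a general point of $X_k$. As $X$ is connected and $k\geq 2$, Lemma \ref{lem:cone} gives $d=\deg(X_1)>k$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $X$ has one apparent $k$--tuple point, then $\delta_k=1$ and $n=(k-1)e$ by \S \ref{SS:aligned}. For $k\geq 5$ this gives $n>3e$, against Theorem \ref{thm:main2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
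In case (ii) we have $n>3e$ and $2kc\leq n-c+1$. By Propositions \ref{prop:degree} and \ref{prop:div}, $k!^{\,c}$ divides $k!\,\delta_k$, as wanted.

In case (i), \eqref{eq:range} gives $n>3e$ and
$$n-c+1=n-e\geq (k-2)e\geq (k-2)c/2 .$$
So Proposition \ref{prop:div} applies to every positive integer $s\leq\lfloor (k-2)/4\rfloor$. Since $k\geq 25$, we have $5\lfloor (k-2)/4\rfloor\geq 5(k-5)/4\geq k$. Hence we can divide $\{0,\ldots,k-1\}$ into five intervals of lengths $k_1,\ldots,k_5\leq\lfloor (k-2)/4\rfloor$. It follows that the positive integer $k!\,\delta_k=\chi(0)\cdots\chi(k-1)$ is divisible by $(k_1!\cdots k_5!)^c$. The multinomial coefficient $k!/(k_1!\cdots k_5!)$ is at most $5^k$. Therefore $k!\,\delta_k\geq k!^{\,c}/5^{ck}$.
\end{proof}

\begin{remark}\label{rem:four}
For a variety with one apparent quadruple point one has $n=3e$. Theorem \ref{thm:BL} then no longer controls $c_e(\N)$, and this is where the argument stops. Hartshorne's conjecture predicts that such a variety has $c\leq 3$. We do not prove this.
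\end{remark}

\section{Applications to finiteness and to linear syzygies}\label{S:appl}

Smooth varieties with one apparent double point occur in all dimensions, so they form infinitely many families. For $k\geq 5$ the situation is different, even if we allow more points and let $k$ vary.

\begin{corollary}\label{cor:finite}
Fix a positive integer $a$. Consider the smooth, irreducible, projective varieties of codimension at least $2$ which, for some $k\geq 5$, have at least one and at most $a$ apparent $k$--tuple points. These varieties form finitely many families.
\end{corollary}

\begin{proof}
Since $c\leq 2(c-1)$, Theorem \ref{thm:main3}(i) gives $a\geq (k!/25^k)^{c-1}$ for $k\geq 25$. This bounds $k$. As $n=(k-1)e>3e$, Proposition \ref{prop:degree} yields $d=\chi(0)\leq k!\,a$. The variety $X$ is non--degenerate, because its secant lines fill up $\Pp^N$. Hence $c<d$, and $N=k(c-1)+1$ is bounded as well. Smooth subvarieties of bounded degree in a given projective space form finitely many families.
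\end{proof}

Next, let $X$ be defined as a scheme by forms $F_0,\ldots,F_m$ of degree $k$. Following Vermeire \cite{Ve}, we say that they satisfy \emph{condition $K_k$} if the Koszul relations among them lie in the module generated by their linear relations. This holds, for instance, if the ideal they generate has a linear presentation. Under this condition the fibres of the rational map $\Phi=(F_0:\cdots:F_m)$ are open subsets of linear spaces (see \cite{Ve}). We show that, for $k\geq 5$, the general fibre is a point.

\begin{corollary}\label{cor:syz}
Let $X\subset\Pp^N$ be smooth and irreducible, of codimension at least $2$. Assume that it is defined as a scheme by forms of degree $k\geq 5$ satisfying condition $K_k$. Then $\Phi$ is birational onto its image.
\end{corollary}

\begin{proof}
Let $F=(F_0,\ldots,F_m)$, and let $M(x)$ be a matrix whose columns span the linear relations, so that $F(x)M(x)=0$. Let $p$ be a general point, and put $y=F(p)$. The linear space $\Lambda$ defined by $yM(x)=0$ contains the fibre of $\Phi$ through $p$.

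By condition $K_k$, all the forms $y_iF_j-y_jF_i$ vanish on $\Lambda$. So $F|_\Lambda=G\cdot y$, where $G$ is a form of degree $k$ with $G(p)\neq 0$. It follows that every line in $\Lambda$ through $p$ is $k$--secant to $X$. Conversely, on a $k$--secant line through $p$ the forms $F_i$ are all proportional. So this line is contracted by $\Phi$ and lies in $\Lambda$.

If $\dim(\Lambda)\geq 1$, then $X_k$ is the non--empty linear space of lines in $\Lambda$ through $p$. By \eqref{eq:range} we have $n>3e$, and this contradicts Theorem \ref{thm:main2}. Hence $\Lambda=\{p\}$.
\end{proof}

\begin{remark}\label{rem:syz}
The bound on $k$ in Corollary \ref{cor:syz} is sharp. The maximal minors of a general $4\times 5$ matrix of linear forms on $\Pp^5$ are five quartics with a linear presentation. They define a smooth threefold, and they map $\Pp^5$ to $\Pp^4$.
\end{remark}

\end{document}
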